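\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Vect}{\mathrm{Vec}}
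\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Uniqueness of Hopf orders under small ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$ and ramification index $e<p-1$. Raynaud proved that a finite commutative group scheme over the fraction field of $R$ has at most one finite flat model. We extend this to Hopf algebras that are neither commutative nor cocommutative: every weakly group-theoretical semisimple Hopf algebra has at most one Hopf order over $R$. This class contains all known semisimple Hopf algebras, and the bound on $e$ is optimal. We also give a group-theoretical condition that forces uniqueness for every $e$. As an application, Hopf algebra maps and $R$-matrices extend automatically from the generic fiber to the Hopf order.
\end{abstract}

\maketitle

\section{Introduction}

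We first recall the uniqueness problem for group schemes and then describe what is known about it for semisimple Hopf algebras.

\subsection{Models of finite group schemes}
Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic $0$ and residue characteristic $p$. Let $e$ be the valuation of $p$. A finite group scheme over $K$ may have many finite flat models over $R$. This is already seen in the classification of group schemes of order $p$ by Tate and Oort \cite{TO}, and in Larson's orders of group algebras \cite{L2}. In 1974, Raynaud \cite{Ra} proved that a commutative group scheme has at most one model when $e<p-1$. Under this hypothesis a finite flat commutative group scheme is therefore determined by a Galois module, a fact on which many of its arithmetic applications rest.

\subsection{Hopf orders in semisimple Hopf algebras}
For a general Hopf algebra the role of a model is played by a Hopf order. Larson \cite{L1} used Hopf orders to extend the theorem of Frobenius on character degrees. Cuadra and Meir \cite{CM1} discovered that a semisimple Hopf algebra may have no Hopf order over any number ring, and further examples appear in \cite{CM3,CCM}. In \cite{CM4} they constructed Hopf orders in a large family of twisted group algebras.

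Less is known about how many Hopf orders there can be. Meir \cite{Me} proved that their number over a given number ring is finite. Uniqueness has been established for Nikshych's Hopf algebras \cite{CM2} and for twists of certain semidirect products \cite[Theorem 5.1]{CM4}. Both proofs are explicit computations with characters and cocharacters, adapted to the Hopf algebra at hand.

\subsection{Subject of this paper}
We ask whether Raynaud's theorem holds without commutativity or cocommutativity. We prove that it does for \emph{weakly group-theoretical} Hopf algebras. These are the semisimple Hopf algebras whose representation category, over an algebraic closure, is Morita equivalent to a nilpotent fusion category \cite{ENO2}. The class contains all twisted group algebras, all bicrossed products, and all semisimple Hopf algebras whose dimension has at most two prime divisors. No semisimple Hopf algebra outside it is known (see \cite[Question 2]{ENO2}), and we make no claim about such an algebra.

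\subsection{Results and method of proofs}
The first main result is Theorem \ref{main1}:

\begin{theoremintro}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra over $K$. If $e<p-1$, then $H$ has at most one Hopf order over $R$.
\end{theoremintro}

In particular, such a Hopf algebra over $\Q$ has at most one Hopf order over $\Z[1/2]$. The conclusion fails for $e=p-1$.

The second main result (Theorem \ref{main2}) has no hypothesis on $e$. We state a special case here. We write $O_p(G)$ for the largest normal $p$-subgroup of a finite group $G$.

\begin{theoremintro}
Suppose that the Drinfeld center of $\Rep H$ is that of $\Vect_G^{\omega}$, where $G$ is a finite group with $O_p(G)=1$. Then $H$ has at most one Hopf order over $R$.
\end{theoremintro}

Raynaud's proof has two steps. The product of two orders is an order, so one may assume that one contains the other. One then passes to composition factors. Neither step is available here. Two Hopf orders of a noncommutative Hopf algebra need not lie in a common order, and $H$ may have no proper normal Hopf subalgebra \cite{GN}.

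We replace the product of two Hopf orders $X$ and $Y$ by their sum $X+Y$, which is still a coalgebra. The following observation makes up for the missing ring structure: \emph{a central element of $X+Y$ is integral over $R$}, because it is a sum of two commuting integral elements. Thus $X+Y$ meets a central Hopf subalgebra in a lattice that generates a Hopf order, and Raynaud's theorem applies to that order. A graded degeneration of the pair $(X,Y)$ then allows us to pass to the quotient.

To obtain enough central elements we work in the Drinfeld double $D$ of $H$. We find a triangular quotient $T_0$ of $D$ on which all the relevant orders agree, and an algebra $A$ acted on by $T_0$ such that the modules over the smash product $A\#D$ form a nilpotent category. The gradings of this category supply the central elements.

The proof uses several ideas from earlier work. The structure of $\Rep D$ is derived from a theorem of Natale \cite{Na}. The algebra $A$ comes from an integral version of Deligne's theorem on Tannakian categories, whose use for triangular Hopf algebras goes back to Etingof and Gelaki \cite{EG}. The degeneration is the Rees construction for two lattices, familiar from moduli theory \cite{AHH}.

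\subsection{Organization of the paper}
Section 2 collects the results that we quote. Section 3 develops the comparison of two Hopf orders. Section 4 treats triangular Hopf algebras, and Section 5 contains the inductive step. The main theorems are proved in Section 6. Section 7 gives examples. Section 8 deals with the extension of morphisms and $R$-matrices.

\section{Preliminaries}

\subsection{Conventions and notation}
We keep $R,K,p,e$ as above, with uniformizer $\pi$ and residue field $k$. Equality of two lattices can be tested after a faithfully flat extension. In Sections 2--6 we therefore assume that \emph{$R$ is complete and $k$ is algebraically closed}. This can be arranged without changing $e$.

Fix an algebraically closed, spherically complete valued field $\KK\supseteq\overline K$ with value group $\mathbb R$. Let $\OO$ be its valuation ring, which is henselian. Every ultrametric norm on a finite-dimensional $\KK$-space has an orthonormal basis \cite[Section 2.4.4]{BGR}.

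Hopf algebras are finite-dimensional, and we write $\Delta(h)=h_1\otimes h_2$. By $\Rep H$ we mean the category of modules over $H\otimes\overline K$, or over $H\otimes\KK$ when we work over $\KK$. Fusion subcategories of $\Rep H$ correspond to quotient Hopf algebras. The subcategories stable under $\mathrm{Gal}(\overline K/K)$ correspond to the quotients defined over $K$.

\subsection{Hopf orders}
A \emph{Hopf order} of $H$ is a lattice $X$ with $1\in X$, $XX\subseteq X$, $\Delta(X)\subseteq X\otimes X$, $\varepsilon(X)\subseteq R$ and $S(X)\subseteq X$. The same definition applies over $\OO$. The dual lattice $X^\star$, the image of $X$ in a quotient Hopf algebra, and the intersection of $X$ with a Hopf subalgebra are Hopf orders \cite[Section 1]{CM1}.

If $(H,\cR)$ is quasitriangular, an \emph{$\cR$-order} is a Hopf order $X$ with $\cR\in X\otimes X$. For any $H$ and any Hopf order $X$, the lattice $D(X)=X^\star\otimes X$ is an $\cR$-order of the Drinfeld double $D(H)$, and $D(X)\cap H=X$.

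\subsection{Raynaud's theorem}
We need the theorem for group schemes that may be noncommutative. This is a routine consequence of the commutative case.

\begin{proposition}\label{raynaud}
Let $C$ be a commutative Hopf algebra over $K$, and let $U$ be the group of $\overline K$-points of $\Spec C$. If $e<p-1$, or if $O_p(U)=1$, then $C$ has at most one Hopf order.
\end{proposition}

\begin{proof}
The identity component of a finite flat model is a normal subgroup of $p$-power order. So if $O_p(U)=1$, every model is \'etale and its algebra is the maximal order of $C$.

Let $e<p-1$. The product of two Hopf orders of $C$ is a Hopf order, so we may assume that one contains the other. This gives a morphism between the two models. Filter $U$ by $O_p(U)$ and its iterated Frattini subgroups, and take schematic closures. The morphism is an isomorphism on the top factor by the previous paragraph. It is an isomorphism on the remaining factors, which are commutative, by \cite[Th\'eor\`eme 3.3.3]{Ra}. Hence it is an isomorphism.
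\end{proof}

\subsection{Two theorems of Skryabin}\label{skryabin}
Let $B$ be a Hopf algebra over any field.
\begin{enumerate}
\item[(S1)] $B$ is free, on both sides, over every left coideal subalgebra \cite[Theorem 6.1]{S1}.
\item[(S2)] A finite-dimensional $B$-module algebra without nonzero nilpotent $B$-stable ideals is a product of $B$-simple algebras \cite{S2}.
\end{enumerate}
For a surjective Hopf algebra map $f:B\to Q$, put
\[
B^{\mathrm{co}\,Q}=\{b\in B: b_1\otimes f(b_2)=b\otimes 1\}.
\]
This is a left coideal subalgebra $N$. It satisfies $\ker f=BN^+$ and $\dim B=\dim N\cdot\dim Q$.

\subsection{Braided fusion categories}\label{braided}
We use \cite[Sections 3 and 4]{DGNO}. Let $\cE\simeq\Rep G$ be a Tannakian subcategory of a braided fusion category $\cY$. Let $\A\in\cE$ be the algebra corresponding to the functions on $G$. It is commutative and separable, and its automorphism group is $G$.

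The $\A$-modules in $\cY$ form a fusion category $\cY_G$ with an action of $G$, and $\cY=(\cY_G)^G$. Fusion subcategories of $\cY$ containing $\cE$ correspond to $G$-stable fusion subcategories of $\cY_G$. If $\cY=\Rep Q$, then $\cY_G$ is the category of $\A\#Q$-modules.

The category $\cY_G$ is $G$-graded, and $G$ permutes its components. The trivial component is the braided category $\cE'_G$, where $\cE'$ is the centralizer of $\cE$. If $\cY$ is non-degenerate, then the grading is faithful and $\cE'_G$ is non-degenerate of dimension $\dim\cY/|G|^2$.

Every fusion category $\cF$ has a universal grading, whose trivial component is the adjoint subcategory $\cF_{\ad}$. One calls $\cF$ \emph{nilpotent} if the series $\cF\supseteq\cF_{\ad}\supseteq(\cF_{\ad})_{\ad}\supseteq\cdots$ reaches $\Vect$. Fusion categories of prime power Frobenius--Perron dimension are nilpotent \cite[Theorem 8.28]{ENO1}. Weakly group-theoretical categories are closed under centers, subcategories and de-equivariantization \cite[Proposition 4.1]{ENO2}. We shall also use:

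\begin{theorem}[{\cite[Theorem 3.1]{Na}}]\label{natale}
An integral weakly group-theoretical braided fusion category is pointed or contains a nontrivial Tannakian subcategory.
\end{theorem}

\subsection{Transmutation}
Let $(Q,\cR)$ be quasitriangular, and write $\cR=\cR^1\otimes\cR^2$. Give the algebra $Q$ the adjoint action $\triangleright$ and the coproduct
\begin{equation}\label{transm}
\underline\Delta(x)=x_1S(\cR^2)\otimes\cR^1\triangleright x_2 .
\end{equation}
The result is a Hopf algebra $\underline Q$ in $\Rep Q$. The original coproduct is recovered as $\Delta(x)=\underline x_1\cR^2\otimes\cR^1\triangleright\underline x_2$. By \eqref{transm}, every $\cR$-order is closed under $\underline\Delta$.

This Hopf algebra has the following universal property \cite[Sections 7.4 and 9.4]{Maj}. Let $\cN$ be a Hopf algebra in $\Rep Q$ that acts naturally on all objects. Suppose that the action on $V\otimes V'$ is given by the coproduct of $\cN$ and the braiding $c_{\cN,V}$. Then the action comes from a unique Hopf algebra morphism $\cN\to\underline Q$. To match this convention, we use the braidings $c_{E,V}$, with $E\in\cE$, to define the tensor product of $\cY_G$.

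\section{Comparing two Hopf orders}

In this section $H$ is any Hopf algebra over $K$, and $X,Y$ are Hopf orders of $H$. Choose a basis $\{x_i\}$ of $X$ and integers $m_i$ such that $\{\pi^{m_i}x_i\}$ is a basis of $Y$. Consider the graded ring $\Omega=R[z,\pi z^{-1}]\subset K[z^{\pm1}]$ and the module
\[
\cX=\bigoplus_{j\in\Z}(X\cap\pi^{-j}Y)\,z^{j}=\bigoplus_i\Omega\,x_iz^{m_i}\subset H[z^{\pm1}].
\]
The second description shows that $\cX\otimes_\Omega\cX$ is obtained in the same way from $X\otimes X$ and $Y\otimes Y$. The first then shows that $\cX$ is a graded Hopf algebra over $\Omega$. Setting $z=1$ gives $X$, and setting $z=\pi$ gives $Y$. We use two further specializations:
\begin{enumerate}
\item[(1)] Setting $z=\sqrt\pi$ gives a Hopf order $W=\bigoplus_i R'\pi^{m_i/2}x_i$ over $R'=R[\sqrt\pi]$. We call it the \emph{midpoint}. If $X$ and $Y$ are $\cR$-orders, so is $W$.
\item[(2)] The quotient $B=\cX/(z,\pi z^{-1})\cX$ is a $\Z$-graded Hopf algebra over $k$, with a basis in the degrees $m_i$. Thus $X=Y$ if and only if $B=B_0$.
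\end{enumerate}

\begin{lemma}\label{midpoint}
Let $f:H\to Q$ be a surjective Hopf algebra map. If $f(X)=f(Y)$ and $f(W)=R'f(X)$, then $f(X\cap Y)=f(X)$.
\end{lemma}

\begin{proof}
Considering the cases $m_i=0$, $m_i>0$ and $m_i<0$, we see that
\[
W\subseteq R'(X\cap Y)+\sqrt\pi\,R'(X+Y).
\]
Apply $f$ and use Nakayama's lemma.
\end{proof}

\begin{lemma}\label{graded}
Let $B$ be a $\Z$-graded Hopf algebra over $k$, and let $N\subseteq B_0$ be a left coideal subalgebra. If $B/BN^+$ is concentrated in degree $0$, then $B=B_0$.
\end{lemma}

\begin{proof}
Fix a real number $r>0$ and put $\dim_rV=\sum_jr^j\dim V_j$. For a nonzero graded $N$-module $V$, define
\[
\rho(V)=\dim_r(B\otimes_NV)/\dim_rV.
\]
This is unchanged by a shift of the grading. By (S1) the functor $B\otimes_N-$ is exact. So $\rho(V)$ is a mean, with positive weights, of the values of $\rho$ on the composition factors of $V$.

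Let $V$ be a simple module at which $\rho$ is maximal. Let $N$ act on $B\otimes V$ through $\Delta$. There is an isomorphism of graded $B$-modules
\[
B\otimes_N(B\otimes V)\simeq B\otimes(B\otimes_NV),\qquad b\otimes b'\otimes v\mapsto b_1b'\otimes b_2\otimes v.
\]
Hence $\rho(B\otimes V)=\rho(V)$, and $\rho$ is maximal at every composition factor of $B\otimes V$. The right-hand side above is a nonzero free $B$-module, so it maps onto the trivial module $k$. By adjunction, $k$ is a quotient of $B\otimes V$. Thus $\rho$ is maximal at $k$.

The same argument shows that $\rho$ is minimal at $k$. So $\rho$ is constant, equal to $\rho(k)=\dim B/BN^+$. Then $\dim_rB=\rho(N)\dim N$ does not depend on $r$, which means that $B=B_0$.
\end{proof}

The next result takes the place of the five lemma. It involves $(X+Y)\cap N$, and not only the orders induced on $N$.

\begin{proposition}\label{five}
Let $f:H\to Q$ be a surjective Hopf algebra map and $N=H^{\mathrm{co}\,Q}$. Suppose that
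\[
f(X)=f(Y)\qquad\text{and}\qquad (X+Y)\cap N=X\cap N=Y\cap N.
\]
Then $X=Y$.
\end{proposition}

\begin{proof}
Put $N_R=X\cap N$. It is a subalgebra of $\cX_0=X\cap Y$, and
\[
\Delta(N_R)\subseteq(X\otimes N_R)\cap(Y\otimes N_R)=(X\cap Y)\otimes N_R.
\]
The kernel of $\cX_0\to B_0$ is $(X\cap\pi Y)+(\pi X\cap Y)$, which lies in $\pi(X+Y)$. By hypothesis this kernel meets $N_R$ in $\pi N_R$. So $\overline N=N_R/\pi N_R$ embeds in $B_0$ as a left coideal subalgebra of $B$. By (S1), $B/B\overline N^+$ has dimension $\dim H/\dim N=\dim Q$.

By the graded Nakayama lemma, $\cX/\cX N_R^+$ is generated over $\Omega$ by $\dim Q$ homogeneous elements. After inverting $\pi$ it becomes $Q[z^{\pm1}]$, of rank $\dim Q$. Since $\Omega$ is a domain, these generators form a basis, and $\cX/\cX N_R^+\simeq f(\cX)$.

Write the basis as $\{q_iz^{n_i}\}$ with $q_i\in Q$. Setting $z=1$ and $z=\pi$, we find that $\{q_i\}$ is a basis of $f(X)$ and $\{\pi^{n_i}q_i\}$ is a basis of $f(Y)$. So every $n_i$ is $0$, and $B/B\overline N^+$ is concentrated in degree $0$. Lemma \ref{graded} gives $B=B_0$.
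\end{proof}

\section{Hopf orders of triangular Hopf algebras}

Throughout this section $(T,\cR)$ is a semisimple quasitriangular Hopf algebra over $K$ such that $\Rep T\simeq\Rep G$ is Tannakian. Put $n=\dim T=|G|$, and let $\A$ be as in Subsection \ref{braided}.

\subsection{Torsors}
Let $X$ be an $\cR$-order over $R$ or $\OO$, and let $R''$ be a commutative algebra over that ring. An \emph{$X$-torsor over $R''$} is an $X\otimes R''$-module algebra $A$ such that:
\begin{enumerate}
\item[(1)] $A$ is projective of rank $n$ over $R''$;
\item[(2)] $A$ is commutative for the braiding;
\item[(3)] the map $A\#X\to\End_{R''}(A)$ is bijective.
\end{enumerate}
For example, $\A$ is a torsor over $\KK$, since it is a simple $\A\#T$-module of dimension $n$.

For an $X$-module $V$, set $\omega_A(V)=(A\otimes V)^X$. By Morita theory, the natural map
\begin{equation}\label{morita}
A\otimes\omega_A(V)\longrightarrow A\otimes V
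\end{equation}
is bijective. Since $A$ is commutative for the braiding, $\omega_A$ is an exact symmetric monoidal functor on lattices. It preserves ranks.

Let $A'$ be another torsor. By \eqref{morita}, morphisms of module algebras $A'\to A$ correspond to points of the commutative algebra $\omega_A(A')$, compatibly with base change. Such a morphism makes $A$ a module over $A'\#X=\End(A')$, whence $A\simeq A'\otimes A^X=A'$. So every morphism is bijective, and
\begin{equation}\label{isom}
\mathrm{Isom}(A',A)=\Spec\omega_A(A')\quad\text{is finite and flat of rank }n.
\end{equation}

\begin{proposition}\label{largest}
Let $X$ be an $\cR$-order of $T\otimes\KK$ over $\OO$. Among the $X$-stable $\OO$-orders of the algebra $\A$ there is a largest one, $A_X$. It is an $X$-torsor.
\end{proposition}

\begin{proof}
Stable orders exist: take $\OO1+cL$, with $L$ a stable lattice and $c$ small. If $A_1,A_2$ are stable orders, then $A_2A_1\subseteq A_1A_2$, because $\A$ is commutative for the braiding and $\cR\in X\otimes X$. Thus $A_1A_2$ is a stable order containing both.

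The algebra $\A$ is separable, so its trace form is non-degenerate. Every order containing $A_1$ lies in the dual lattice of $A_1$. Consequently the infimum of the norms defined by the stable orders is again a norm. Its unit ball $A$ is a lattice, by our choice of $\KK$, and is the largest stable order.

Denote reduction modulo the maximal ideal $\mathfrak m$ of $\OO$ by a bar. We claim that $\overline A$ has no nonzero nilpotent stable ideal. Otherwise it has a nonzero stable ideal $I$ with $I^2=0$. Choose a basis $a_1,\dots,a_n$ of $A$ whose first $r$ members reduce to a basis of $I$. Consider the finitely many structure constants of the product and of the action of $X$. Choose a nonzero $c\in\mathfrak m$ such that $c^2$ divides all those that lie in $\mathfrak m$. Then $c^{-1}a_1,\dots,c^{-1}a_r,a_{r+1},\dots,a_n$ span a larger stable order, a contradiction.

By (S2), $\overline A$ is a product of $\overline X$-simple algebras. The unit of each factor is a central idempotent of $\overline A\#\overline X$. As $\OO$ is henselian, it lifts to a central idempotent of $A\#X$, which is an order in the matrix algebra $\End(\A)$. So there is only one factor.

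Stable left ideals of $\overline A$ are two-sided, by commutativity for the braiding. Hence $\overline A$ is a simple $\overline A\#\overline X$-module. The residue field is algebraically closed, so $\overline A\#\overline X\to\End(\overline A)$ is onto. Both $A\#X$ and $\End(A)$ have rank $n^2$, and the result follows from Nakayama's lemma.
\end{proof}

By \eqref{isom}, $\cG_X=\mathrm{Aut}(A_X)=\Spec\omega_{A_X}(A_X)$ is a finite flat model of $G$ over $\OO$. Let $G_X^0$ be the group of $\KK$-points of its identity component. It is a normal $p$-subgroup of $G$.

\subsection{The \'etale part}

\begin{proposition}\label{etale}
Let $P$ be a normal subgroup of $G$, and let $T_0$ be the quotient of $T\otimes\KK$ with $\Rep T_0=\Rep(G/P)$. All $\cR$-orders $X$ over $\OO$ with $G_X^0\subseteq P$ have the same image in $T_0$.
\end{proposition}

\begin{proof}
Let $X_0$ be the image of $X$, and put $A_0=A_{X_0}\subset\A^P$. The product $A_0A_X$ is an $X$-stable order of $\A$. By the maximality of $A_X$ and of $A_0$, we get $A_0=A_X\cap\A^P$. Then \eqref{morita} and exactness give
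\[
\omega_{A_0}(A_0)=\omega_{A_X}(A_0)=\omega_{A_X}(A_X)\cap\KK^{G/P}=\OO^{G/P}.
\]
The last equality holds because $G_X^0\subseteq P$.

Now \eqref{morita} says that the map
\[
A_0\otimes A_0\to\prod_{g\in G/P}A_0,\qquad a\otimes a'\mapsto(a\,g(a'))_g,
\]
is bijective. Then so is the map $a\otimes a'\mapsto(g(a)\,a')_g$. Dualizing, we find that $\End(A_0)$ is generated by $G/P$ and the left multiplications. It is also generated by $G/P$ and the right multiplications.

Let $Y$ be a second order as in the statement, and put $A_0'=A_{Y_0}$. The lattice $A_0A_0'$ is stable under $G/P$, under left multiplication by $A_0$, and under right multiplication by $A_0'$. So it is stable under $\End(A_0)$ and under $\End(A_0')$. Therefore it is a scalar multiple of both $A_0$ and $A_0'$. Each of these meets $\KK1$ in $\OO1$, so $A_0=A_0'$.

Finally, $A_0\#X_0=\End(A_0)$ shows that $X_0=\{t\in T_0:tA_0\subseteq A_0\}$. The same holds for $Y_0$, and thus $X_0=Y_0$.
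\end{proof}

\subsection{Descent}
To keep control of the ramification we need a torsor over $R$ itself.

\begin{proposition}\label{descent}
Every $\cR$-order $X$ of $T$ over $R$ has a torsor over $R$.
\end{proposition}

\begin{proof}
The $X$-torsor structures on a free module of rank $n$ form a scheme $Z$ of finite type over $R$. The stack of all torsors is $[Z/\mathrm{GL}_n]$. By Proposition \ref{largest} and \eqref{isom}, its base change to $\OO$ is the classifying stack of $\cG_X$. That stack is smooth over $\OO$, since it admits a faithfully flat, finitely presented morphism from $\Spec\OO$.

By faithfully flat descent, $Z$ is smooth and surjective over $R$. As $R$ is complete and $k$ is algebraically closed, $Z$ has an $R$-point.
\end{proof}

\section{Gradings and the inductive step}\label{step}

Let $(Q,\cR)$ be a semisimple quasitriangular Hopf algebra. Let $\cE=\Rep T\simeq\Rep G$ be a Tannakian subcategory of $\Rep Q$. Suppose that $\cF=(\Rep Q)_G$ is faithfully graded by a group $U$, and that $G$ permutes the homogeneous components. Then $G$ acts on $U$ by automorphisms. The trivial component corresponds to a quotient $Q^-$, and we have surjections
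\[
Q\stackrel{f}{\longrightarrow}Q^-\longrightarrow T,\qquad \dim Q=|U|\dim Q^-.
\]
Put $N=Q^{\mathrm{co}\,Q^-}$. In the next lemma the base field $F$ is $\overline K$ or $\KK$.

\begin{lemma}\label{layer}
In this situation:
\begin{enumerate}
\item[(i)] $N$ is a Hopf subalgebra of $\underline Q$, and the adjoint action of $Q$ on $N$ factors through $T$.
\item[(ii)] $\omega_\A(N)\simeq F^U$ as Hopf algebras with an action of $G$.
\item[(iii)] The inclusion $\omega_\A(N)\subseteq\A\otimes Q$ identifies $\omega_\A(N)$ with a central subalgebra of $\A\#Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ be the Hopf algebra in $\cE$ with $\omega_\A(\cN)=F^U$. The algebra $F^U$ acts on every object of $\cF$ through the projections onto the homogeneous components. This action is natural and $G$-equivariant, and on a tensor product it is given by the coproduct of $F^U$.

Passing to $\cF^G=\Rep Q$, we obtain a natural action of $\cN$ on all $Q$-modules. On tensor products it is given by the coproduct and the braiding. So it comes from a Hopf algebra morphism $\iota:\cN\to\underline Q$. The morphism $\iota$ is injective because the grading is faithful.

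On $Q^-$-modules $\cN$ acts through its counit, so $f\iota=\varepsilon$. For $x\in\iota(\cN)$ we deduce
\[
x_1\otimes f(x_2)=\underline x_1\cR^2\otimes\cR^1\triangleright f(\underline x_2)=x\otimes1.
\]
Thus $\iota(\cN)\subseteq N$. Both have dimension $|U|$, so they are equal. This proves (i) and (ii).

Let $\phi\in F^U$ correspond to $\sum a_i\otimes n_i\in\omega_\A(N)$. By construction, $\phi$ acts on a free module $\A\otimes V$ by $1\otimes v\mapsto\sum a_i\otimes n_iv$. On the other hand, $\phi$ is a natural endomorphism of the identity functor of $\cF$. So it acts as a central element of $\A\#Q$. Taking $V=Q$ and $v=1$ shows that this element is $\sum a_i\#n_i$. This proves (iii).
\end{proof}

\begin{proposition}\label{induction}
Suppose that $Q$, $Q^-$ and $T$ are defined over $K$, and that $e<p-1$ or $O_p(U)=1$. Let $X,Y$ be $\cR$-orders of $Q$ with the same image in $Q^-$. Let $X_T$ be their common image in $T$. If $X\cap Y$ maps onto $X_T$, then $X=Y$.
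\end{proposition}

\begin{proof}
By Proposition \ref{descent} there is an $X_T$-torsor $A$ over $R$. By \eqref{isom} it becomes isomorphic to $\A$ over $\overline K$. Write $\omega=\omega_A$. By Lemma \ref{layer}, $C=\omega(N)$ is a commutative Hopf algebra over $K$ with group of $\overline K$-points $U$. Moreover $C$ is central in $(A\otimes K)\#Q$.

Consider the three lattices of $N$
\[
N_X=X\cap N,\qquad N_Y=Y\cap N,\qquad \Lambda=(X+Y)\cap N.
\]
They are stable under the adjoint action of $X\cap Y$. This action factors through $T$, and $X\cap Y$ maps onto $X_T$. So all three are $X_T$-modules, and we may apply $\omega$ to them.

Both $X$ and $Y$ are closed under $\underline\Delta$, hence so is $X+Y$. Since $\underline\Delta(N)\subseteq N\otimes N$, the three lattices are subcoalgebras. It follows that $\omega(N_X)$, $\omega(N_Y)$ and $\omega(\Lambda)$ are subcoalgebras of $C$. The first two are also subalgebras.

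We claim that every $c\in\omega(\Lambda)$ is integral over $R$. Indeed, $c$ lies in $A\otimes(X+Y)$. So $c=x+y$ with $x\in A\#X$ and $y\in A\#Y$. Both smash products are $R$-orders, so $x$ and $y$ are integral. Since $c$ is central, $x$ and $y$ commute. Hence their sum is integral.

The $R$-algebra generated by $\omega(\Lambda)$ is therefore a lattice in $C$, and it is a subbialgebra. The antipode of $C$ is a convolution power of the identity, so every such lattice is a Hopf order. By Proposition \ref{raynaud}, this order coincides with the Hopf orders $\omega(N_X)$ and $\omega(N_Y)$.

We conclude that $\omega(\Lambda)=\omega(N_X)=\omega(N_Y)$. By \eqref{morita}, $\Lambda=N_X=N_Y$. Proposition \ref{five} now gives $X=Y$.
\end{proof}

\section{Uniqueness of Hopf orders}

Let $H$ be a weakly group-theoretical semisimple Hopf algebra over $K$, and put $D=D(H)$. The category $\cZ=\Rep D$ is the Drinfeld center of $\Rep H$. It is integral, non-degenerate and weakly group-theoretical.

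\subsection{A Galois-stable Tannakian subcategory}
Let $\cE\simeq\Rep G$ be maximal among the Galois-stable Tannakian subcategories of $\cZ$. Put $\cP=\cE'_G$. The following lemma is a Galois-equivariant form of the main result of \cite{Na}.

\begin{lemma}\label{pointed}
The category $\cP$ is pointed.
\end{lemma}

\begin{proof}
Call a subcategory of $\cP$ \emph{characteristic} if it is stable under all semilinear braided autoequivalences. The elements of $G$ and of the Galois group induce such autoequivalences. So the equivariantization of a characteristic Tannakian subcategory is a Galois-stable Tannakian subcategory of $\cZ$ containing $\cE$. By maximality, $\cP$ has no nontrivial characteristic Tannakian subcategory.

Since $\cP$ is non-degenerate, $\cP_{\ad}$ is the centralizer of the maximal pointed subcategory of $\cP$. Hence the pointed part of $\cP_{\ad}$ is symmetric. Its maximal Tannakian subcategory is characteristic, and so trivial. Thus the pointed part of $\cP_{\ad}$ is $\Vect$ or $\mathrm{sVec}$.

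Suppose that $\cP_{\ad}$ is not pointed. By Theorem \ref{natale} it has a minimal nontrivial Tannakian subcategory. Each such subcategory is $\Rep\Sigma$ with $\Sigma$ a simple group, and $\Sigma$ is non-abelian by the previous paragraph.

Two distinct such subcategories $\cE_1,\cE_2$ intersect trivially. For simple $V_i\in\cE_i$, the object $V_1\otimes V_2$ is then simple, so the squared braiding on it is a scalar. It follows that $V_2$ centralizes $(\cE_1)_{\ad}=\cE_1$. Therefore all these subcategories together generate a nontrivial characteristic Tannakian subcategory, which is impossible.

So $\cP_{\ad}$ is pointed and has at most two simple objects. For a simple $V\in\cP$, the object $V\otimes V^*$ is then a sum of at most two invertible objects. Since $\cP$ is integral, $V$ has dimension $1$.
\end{proof}

Let $M$ be the abelian group of simple objects of $\cP$, and let $M'$ be its subgroup of elements of order prime to $p$. Set
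\[
P=\{g\in O_p(G): g\text{ acts trivially on }M'\},\qquad G_0=G/P.
\]
The subcategory $\Rep G_0$ of $\cE$ is canonically defined, and hence Galois-stable. Let $T$ and $T_0$ be the quotients of $D$ that correspond to $\cE$ and $\Rep G_0$.

\begin{lemma}\label{nilpotent}
The fusion category $\cZ_{G_0}$ is nilpotent.
\end{lemma}

\begin{proof}
It is graded by $G_0$, so it suffices to treat the trivial component $\cF_1$. This is a non-degenerate braided category of dimension $|P|^2|M|$. It contains the equivariantization $\cP^P$.

Every $a\in M'$ is fixed by $P$. The obstruction to making $a$ equivariant lies in the $p$-group $H^2(P,\overline K^\times)$ and is multiplicative in $a$. So it vanishes. The forgetful map on invertible objects of $\cP^P$ has a $p$-group as its kernel. Hence the invertible objects of $\cP^P$ of order prime to $p$ map isomorphically onto $M'$.

These objects span a non-degenerate pointed subcategory of $\cF_1$, of dimension $|M'|$. By M\"uger's decomposition \cite[Theorem 3.13]{DGNO}, $\cF_1$ is the product of this subcategory and its centralizer. The centralizer has $p$-power dimension. Both factors are nilpotent.
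\end{proof}

\begin{lemma}\label{rigid}
All $\cR$-orders of $D\otimes\KK$ over $\OO$ have the same image in $T_0\otimes\KK$.
\end{lemma}

\begin{proof}
Let $X$ be such an order and $X_T$ its image in $T\otimes\KK$. By Proposition \ref{etale} it suffices to show that $G^0_{X_T}\subseteq P$. We know that $G^0_{X_T}\subseteq O_p(G)$.

Let $Q$ be the quotient of $D$ with $\Rep Q=\cE'$, and let $X_Q$ be the image of $X$. The projection $M\to M'$ defines a grading of $(\Rep Q)_G=\cP$. Let $N$ be the Hopf subalgebra of $\underline Q$ that Lemma \ref{layer} attaches to it. The lattice $X_Q\cap N$ is an $X_T$-module, a subalgebra and a subcoalgebra. So, with $A=A_{X_T}$, the lattice $\omega_A(X_Q\cap N)$ is a Hopf order of $\KK^{M'}$. Since $|M'|$ is prime to $p$, this order is $\OO^{M'}$.

The group scheme $\cG_{X_T}=\mathrm{Aut}(A)$ acts on $\omega_A(X_Q\cap N)$ by algebra automorphisms. This gives a homomorphism from $\cG_{X_T}$ to the constant group of permutations of $M'$, extending the action of $G$. Such a homomorphism is trivial on the identity component.
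\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main1}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra over $K$. If $e<p-1$, or if $p\nmid\dim H$, then $H$ has at most one Hopf order over $R$.
\end{theorem}

\begin{proof}
Two Hopf orders of $H$ give two $\cR$-orders $X,Y$ of $D$, and it suffices to show that $X=Y$. Their midpoint $W$ is also an $\cR$-order. By Lemma \ref{rigid}, the three orders have the same image in $T_0$ after extension to $\OO$. Hence $X$ and $Y$ have the same image $X_0$ in $T_0$. By Lemma \ref{midpoint}, $X\cap Y$ maps onto $X_0$.

Put $\cF^{(0)}=\cZ_{G_0}$ and $\cF^{(j+1)}=(\cF^{(j)})_{\ad}$. By Lemma \ref{nilpotent}, $\cF^{(r)}=\Vect$ for some $r$. These subcategories are stable under all semilinear tensor autoequivalences. They therefore correspond to quotient Hopf algebras
\[
D=Q_0\longrightarrow Q_1\longrightarrow\cdots\longrightarrow Q_r=T_0,
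\]
all defined over $K$.

The universal grading of $\cF^{(j)}$ has trivial component $\cF^{(j+1)}$, and $G_0$ permutes its components. So $Q_j\to Q_{j+1}\to T_0$ is as in Section \ref{step}. The order of the grading group divides $\dim D=(\dim H)^2$.

Let $X_j$ and $Y_j$ be the images of $X$ and $Y$ in $Q_j$. The intersection $X_j\cap Y_j$ contains the image of $X\cap Y$, so it maps onto the common image in $T_0$. By Proposition \ref{induction}, $X_{j+1}=Y_{j+1}$ implies $X_j=Y_j$. Since the images in $Q_r=T_0$ agree, descending induction gives $X=Y$.
\end{proof}

\begin{theorem}\label{main2}
Let $H$ be a semisimple Hopf algebra over $K$. Suppose that $\Rep D(H)$ has a Tannakian subcategory $\cE\simeq\Rep G$ such that $O_p(G)=1$ and $\cE'_G$ is pointed of dimension prime to $p$. Then $H$ has at most one Hopf order over $R$, whatever the value of $e$.
\end{theorem}

\begin{proof}
After a finite extension of $K$, all fusion subcategories of $\Rep D(H)$ are Galois-stable. Let $T$ and $Q$ be the quotients of $D(H)$ that correspond to $\cE$ and $\cE'$. Let $X,Y$ be $\cR$-orders of $D(H)$.

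Since $O_p(G)=1$, Proposition \ref{etale} with $P=1$ shows that all $\cR$-orders of $T$ coincide. By Lemma \ref{midpoint}, $X\cap Y$ maps onto the image of $X$ in $T$.

Apply Proposition \ref{induction} first to $Q\to T\to T$, with $U$ the group of simple objects of $\cE'_G$. Then apply it to $D(H)\to Q\to T$, with $U=G$. In both cases $O_p(U)=1$, and we obtain $X=Y$.
\end{proof}

The center of $\Vect_G^\omega$ contains $\cE=\Rep G$ with $\cE'=\cE$. This gives the second theorem of the Introduction.

A lattice over a number ring is determined by its localizations. So Theorem \ref{main1} has the following global form.

\begin{corollary}\label{global}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra over a number field $K$. Suppose that $e(\mathfrak p/p)<p-1$ for every prime $\mathfrak p$ of $K$ dividing $\dim H$. Then $H$ has at most one Hopf order over the ring of integers of $K$. This applies, for instance, when $\dim H$ is odd and prime to the discriminant of $K$.
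\end{corollary}

\section{Examples}

\subsection{The bound is optimal}
Let $K=\Q_p(\zeta_p)$, so that $e=p-1$. The group ring $RC_p$ and the maximal order are two different Hopf orders of $KC_p$. Tensoring them with a Hopf order of any other Hopf algebra gives examples that are neither commutative nor cocommutative.

\begin{remark}
Suppose that a Hopf algebra has two different Hopf orders over $R$. Setting $z=\pi^{j/l}$ in the family $\cX$ of Section 3, for $0\le j\le l$, gives $l+1$ different Hopf orders over $R[\pi^{1/l}]$. So, as the base ring grows, the number of Hopf orders either stays at most one or is unbounded. The examples of \cite{CM2,CM4} and those of Theorem \ref{main2} are of the first kind.
\end{remark}

\subsection{Twists of semidirect products}
Let a finite group $\Gamma$ act on a finite abelian group $V$. Let $L\le V$ and $L'\le\Gamma$ be such that $L'$ acts trivially on $L$, and fix an isomorphism $\tau:\widehat L\to L'$. Let $\{\delta_\nu\}$ be the primitive idempotents of the ring $\Z^{\widehat V}$ of functions on $\widehat V$. Then
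\[
J=\sum_{\nu\in\widehat V}\delta_\nu\otimes\tau(\nu|_L)
\]
is a twist for the Hopf algebra $X=\Z^{\widehat V}\rtimes\Gamma$ over $\Z$. After extension of scalars, $X_J$ is the Hopf order of a twisted group algebra of $V\rtimes\Gamma$ constructed in \cite[Theorem 4.2]{CM4}.

By Theorem \ref{main1}, $X_J[1/2]$ is the only Hopf order of $X_J\otimes\Q$ over $\Z[1/2]$. No condition on the action is needed. By contrast, \cite[Theorem 5.1]{CM4} imposes several conditions and obtains uniqueness over arbitrarily large number fields.

\subsection{Groups with trivial Fitting subgroup}
Let $G$ be a finite group with $O_p(G)=1$ for every $p$. By Theorem \ref{main2}, every twist of the group algebra of $G$ has at most one Hopf order over any number ring.

Suppose that $G=G_1G_2$ is an exact factorization, such as $A_5=A_4C_5$. The center of the representation category of the bicrossed product $K^{G_1}\#KG_2$ is that of $\Vect_G$ \cite{BGM}. So this Hopf algebra has exactly one Hopf order over every number ring $R$, namely $R^{G_1}\#RG_2$.

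\section{An application}

Raynaud deduced from his theorem that passing to the generic fiber is a fully faithful functor on finite flat commutative group schemes \cite[Corollaire 3.3.6]{Ra}. The same deduction now applies to Hopf algebras.

\begin{theorem}
Assume that $e<p-1$. Let $X$ be a Hopf order of a weakly group-theoretical semisimple Hopf algebra $H$ over $K$.
\begin{enumerate}
\item[(i)] Let $X'$ be a Hopf order of any Hopf algebra $H'$. Every Hopf algebra map $f:H\to H'$ satisfies $f(X)\subseteq X'$, and $X'/f(X)$ is torsion-free.
\item[(ii)] Every $R$-matrix of $H$ belongs to $X\otimes X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Hopf algebra $f(H)$ is weakly group-theoretical, since its representation category is a fusion subcategory of $\Rep H$. Both $f(X)$ and $X'\cap f(H)$ are Hopf orders of $f(H)$. They are equal by Theorem \ref{main1}.

(ii) An $R$-matrix $\cR$ defines a Hopf algebra map $D(H)\to H$ that sends the canonical $R$-matrix to $\cR$. By (i), this map sends $D(X)$ into $X$.
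\end{proof}

In particular, for $e<p-1$, an injective map between such Hopf algebras remains injective after reduction modulo $\pi$. Over $\Z$ we obtain the following.

\begin{corollary}
Let $X$ and $X'$ be Hopf algebras over $\Z$, free of finite odd rank, whose generic fibers are semisimple and weakly group-theoretical. Every isomorphism $X\otimes\Q\simeq X'\otimes\Q$ of Hopf algebras restricts to an isomorphism $X\simeq X'$.
\end{corollary}

\begin{proof}
The image of $X$ and $X'$ are two Hopf orders of $X'\otimes\Q$. They coincide by Corollary \ref{global}.
\end{proof}

\end{document}
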